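# Sobolev inequalities on orbit spaces and the number of bound states with a prescribed symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a closed subgroup of $O(d)$ whose principal orbits have codimension $m\ge 3$, and let $V\ge0$ be a $G$-invariant potential. We prove a Cwikel–Lieb–Rozenblum inequality for $-\Delta-V$ in every symmetry class. The bound is the volume of the reduced phase space times a constant. This constant depends only on $m$ and on the volume of the unit ball of $\mathbb R^d/G$, and not on $d$ or on the representation. As a consequence, the reduced Weyl law holds with a finite coefficient exactly when $V\in L_{m/2}(\mathbb R^d/G)$. The proof rests on a Sobolev inequality weighted by the volume of the orbits, which we obtain by mass transport.

## 1 Introduction

The inequality of Cwikel, Lieb and Rozenblum [10, 22, 26] bounds the number of negative eigenvalues of $-\Delta-V$ in $\mathbb R^d$, $d\ge3$, by a multiple of $\int V^{d/2}dx$. It shows that the leading term of Weyl's law is, up to a constant, an upper bound for every potential. It is also the tool that extends Weyl's law from smooth potentials to all of $L_{d/2}$.

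If $V$ is invariant under a compact group, the bound states split into symmetry classes, and each class has its own Weyl law. For compact manifolds this goes back to H. Donnelly [11] and to J. Brüning and E. Heintze [7]; cf. also [25]. Schrödinger operators and more general semiclassical operators with smooth symbols are treated in [13, 20, 29]. The leading term is the volume of the reduced phase space. Its order is governed by the dimension of the orbit space, not by $d$.

Uniform bounds of the same order are classical for radial potentials, where the problem is one-dimensional, cf. [15]. For products of rotation groups, A. Dota and L. Skrzypczak [12] obtained upper and lower estimates of different orders in the coupling constant. Sobolev embeddings for general groups were studied by E. Hebey and M. Vaugon [17] and, with powers of a distance as weights, by S. Ivanov and A. Nazarov [19]. Weighted inequalities on convex cones, which apply when the orbit space is flat, are proved in [2, 8]. A general orbit space is curved and has singular strata, on which the coefficients of the reduced operator blow up.

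This leaves the following problem. *For an arbitrary compact group, does the reduced phase space volume bound the number of bound states in each symmetry class, and on what does the constant depend?* We know of no solution in print, although we also know of no place where it is recorded as a conjecture. For one fixed group, heat kernel estimates may give a bound with an unspecified constant. Our aim is an explicit constant that is independent of the ambient dimension.

Let $G\subset O(d)$ be closed, let $k$ be the largest dimension of an orbit, and put $m=d-k$. For a point $x$ on a principal orbit, let $w(x)$ be the $k$-dimensional volume of $Gx$. If $k=0$, this is the number of points of $Gx$. We put
$$
d\nu=\frac{dx}{w(x)},\qquad \theta=\frac{\nu(B_1)}{\omega_m},
$$
where $B_1$ is the unit ball of $\mathbb R^d$ and $\omega_m$ is the volume of the unit ball of $\mathbb R^m$. The measure $\nu$ projects to the volume of the orbit space, and $0<\theta\le1$.

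We prove that for $m\geq3$ every invariant function satisfies
$$
\int_{\mathbb R^d}|\nabla u|^2dx\ \ge\ S_m\,\theta^{2/m}\Big(\int |u\,w^{1/2}|^{\frac{2m}{m-2}}\,d\nu\Big)^{\frac{m-2}{m}},
$$
where $S_m$ is the sharp Sobolev constant of $\mathbb R^m$, cf. Theorem 1. This constant is optimal for every finite group. The power of $\theta$ is the right one for every group.

Let $N_\rho(V)$ be the multiplicity of an irreducible representation $\rho$ in the negative spectral subspace of $-\Delta-V$. Let $n_\rho$ be the dimension of the subspace fixed by a principal isotropy group. We show that
$$
N_\rho(V)\ \le\ \frac{e^{m/2-1}}{\theta\,S_m^{m/2}}\;n_\rho\int V^{m/2}d\nu ,
\qquad
\lim_{\beta\to\infty}\frac{N_\rho(\beta V)}{\beta^{m/2}}=\frac{\omega_m}{(2\pi)^m}\,n_\rho\int V^{m/2}d\nu
$$
for all measurable invariant $V\ge0$, cf. Theorems 2 and 3. The factor $e^{m/2-1}$ is not claimed to be optimal. We also obtain Lieb–Thirring inequalities for $m\ge2$, and the corresponding results on closed manifolds.

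The transport scheme is that of M. Gromov, in the form given by D. Cordero-Erausquin, B. Nazaret and C. Villani [9]. Sign conditions on weights appear in such arguments in [2], and $\theta$ plays the part of the asymptotic volume ratio in [3, 6]. The passage to eigenvalues is the method of P. Li and S.-T. Yau [21], as refined in [5, 14]. The new ingredient is Lemma 2. It extracts from the Monge–Ampère equation in $\mathbb R^d$ an inequality of dimension $m$, so no analysis on the singular quotient is needed.

### Notation

We write $p'=p/(p-1)$ and $p^*=mp/(m-p)$. The largest constant in the inequality $K\|f\|_{p^*}\le\|\nabla f\|_p$ on $\mathbb R^m$ is denoted by $K_{m,p}$, and $S_m=K_{m,2}^2$. The Haar measure $dg$ has total mass one. Unless a measure is indicated, norms refer to Lebesgue measure. We assume $m\ge2$ throughout.

We use the following standard facts on compact group actions, cf. [4].

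- The union $\Omega$ of the principal orbits is open and has full measure.
- The isotropy groups $G_x$, $x\in\Omega$, are conjugate, and each acts trivially on the normal space of its orbit.
- The quotient $X=\Omega/G$ is an $m$-dimensional Riemannian manifold, and the projection $\pi:\Omega\to X$ is a Riemannian submersion.

## 2 Orbit volumes and invariant convex functions

### 2.1 The volume of the orbits

Fix an $\mathrm{Ad}$-invariant scalar product on the Lie algebra $\mathfrak g$ of $G$. For $x\in\mathbb R^d$ define
$$
L_x:\mathfrak g\to\mathbb R^d,\qquad L_x\xi=\xi x .
$$
This map depends linearly on $x$, and its range is the tangent space $T_x$ of the orbit. Let $|\Lambda^kL_x|$ be the Hilbert–Schmidt norm of its $k$-th exterior power, understood as $1$ if $k=0$.

**Lemma 1.** (i) *There is $c>0$ such that $w(x)=c\,|\Lambda^kL_x|$ for all $x\in\Omega$.*

(ii) *We have $0<\theta\le1$, and for every measurable $f:[0,\infty)\to[0,\infty)$,*
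$$
\int f(|x|)\,d\nu(x)=\theta\int_{\mathbb R^m}f(|z|)\,dz. \tag{1}
$$

**Proof.** (i) For $x\in\Omega$ the map $L_x$ has rank $k$ and kernel $\mathfrak g_x$. Hence the diffeomorphism $G/G_x\to Gx$ has constant Jacobian $|\Lambda^kL_x|$. The groups $G_x$ are conjugate, so the volume $c$ of $G/G_x$ does not depend on $x\in\Omega$.

(ii) By the coarea formula, $\pi_*\nu$ is the Riemannian volume of $X$. Fix $x\in\Omega$. Every orbit meets the $m$-dimensional space $T_x^\perp$. Indeed, if $y$ maximizes $\langle y,x\rangle$ on the orbit, then $\langle y,\xi x\rangle=-\langle\xi y,x\rangle=0$ for all $\xi\in\mathfrak g$. The quotient map does not increase distances, so it does not increase Hausdorff measure. Thus $\nu(B_1)\le\omega_m$.

By (i), $w$ is bounded on $B_1$ and homogeneous of degree $k$. Therefore $\theta>0$ and $\nu(B_r)=\theta\omega_mr^m$, which gives (1). ∎

From now on we define $w$ on all of $\mathbb R^d$ by the formula in (i). It is invariant and locally Lipschitz, and it is smooth and positive on $\Omega$.

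### 2.2 The Hessian of an invariant convex function

Second derivatives of convex functions are taken in the sense of Alexandrov, cf. Appendix A. The symbol $\Delta\varphi$ denotes the trace of this Hessian.

**Lemma 2.** *Let $\varphi:\mathbb R^d\to\mathbb R$ be convex and invariant. Then for almost every $x$,*
$$
\nabla w(x)\cdot\nabla\varphi(x)\ge0 \tag{2}
$$
*and*
$$
\det D^2\varphi(x)\ \le\ \frac{w(\nabla\varphi(x))}{w(x)}\Big(\frac{\Delta\varphi(x)}{m}\Big)^m . \tag{3}
$$

**Proof.** *Step 1.* Let $x\in\Omega$ be a point where $\varphi$ is twice differentiable. Put $y=\nabla\varphi(x)$ and $A=D^2\varphi(x)\ge0$. By invariance, $e^{s\xi}y$ is a subgradient of $\varphi$ at $e^{s\xi}x$. So (A1) gives
$$
e^{s\xi}y=y+A(e^{s\xi}x-x)+o(s).
$$
Hence $\xi y=A\xi x$ for all $\xi\in\mathfrak g$, that is,
$$
L_y=AL_x. \tag{4}
$$

Let $e$ be a unit $k$-vector spanning $\Lambda^kT_x$. The range of $\Lambda^kL_x$ is $\mathbb Re$. Therefore
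$$
|\Lambda^k(BL_x)|=|(\Lambda^kB)e|\,|\Lambda^kL_x|\qquad\text{for every }d\times d\text{ matrix }B. \tag{5}
$$

*Step 2.* By (4) we have $L_{x+sy}=(I+sA)L_x$. For $s\ge0$ all singular values of $I+sA$ are at least $1$. So (5) gives $w(x+sy)\ge w(x)$, and (2) follows.

*Step 3.* Let $A_T$ and $A_N$ be the compressions of $A$ to $T_x$ and $T_x^\perp$. By (4) and (5),
$$
\det A_T=\langle(\Lambda^kA)e,e\rangle\le|(\Lambda^kA)e|=\frac{w(y)}{w(x)} .
$$
Since $A\ge0$, Fischer's inequality gives $\det A\le\det A_T\,\det A_N$. Finally,
$$
\det A_N\le\Big(\frac{\operatorname{tr}A_N}{m}\Big)^m\le\Big(\frac{\operatorname{tr}A}{m}\Big)^m .
$$
This proves (3). ∎

## 3 Sobolev inequalities for invariant functions

All inequalities of this section are derived from one transport estimate.

**Proposition 1.** *Let $a\ge1$. Let $U\ge0$ be invariant, Lipschitz and compactly supported, and put $F=(Uw^a)^{m/(m-1)}$. Let $\Gamma\ge0$ be invariant, bounded and compactly supported. Assume that $\int F\,d\nu=\int\Gamma\,d\nu=1$. Then there is an invariant convex Lipschitz function $\varphi$ on $\mathbb R^d$ such that $\nabla\varphi$ pushes $F\nu$ forward to $\Gamma\nu$, and*
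$$
m\int\Gamma^{1-1/m}\,d\nu\ \le\ \int w^a\,|\nabla U|\,|\nabla\varphi|\,d\nu . \tag{6}
$$

**Proof.** *Step 1.* (The potential.) By (A3) there is a convex Lipschitz function $\varphi_0$ whose gradient pushes $F\nu$ to $\Gamma\nu$. Both measures are invariant, so $\varphi_0\circ g$ has the same property for each $g\in G$. By uniqueness, $\nabla(\varphi_0\circ g)=\nabla\varphi_0$ almost everywhere on $\{F>0\}$.

Put $\varphi=\int_G\varphi_0\circ g\,dg$. This function is invariant, convex and Lipschitz. By Fubini's theorem, $\nabla\varphi=\nabla\varphi_0$ almost everywhere on $\{F>0\}$.

*Step 2.* (The Jacobian.) The Lebesgue densities of the two measures are $F/w$ and $\Gamma/w$. For almost every $x\in\{F>0\}$, the point $y=\nabla\varphi(x)$ satisfies $w(y)>0$ and $\Gamma(y)>0$. By (A4),
$$
\frac{F(x)}{w(x)}=\frac{\Gamma(y)}{w(y)}\det D^2\varphi(x).
$$
When we insert (3), the weights cancel and we get
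$$
F(x)\le\Gamma(y)\,\big(\Delta\varphi(x)/m\big)^m .
$$
Consequently
$$
m\int\Gamma^{1-1/m}d\nu=m\int_{\{F>0\}}\Gamma(\nabla\varphi)^{-1/m}F\,d\nu
\le\int F^{1-1/m}\Delta\varphi\,d\nu=\int Uw^{a-1}\Delta\varphi\,dx. \tag{7}
$$

*Step 3.* (Integration by parts.) Apply (A2) to the Lipschitz function $U(w+\varepsilon)^{a-1}$, $\varepsilon>0$. Since $a\geq1$ and $\Delta\varphi\ge0$,
$$
\int Uw^{a-1}\Delta\varphi\,dx\le-\int(w+\varepsilon)^{a-1}\nabla U\cdot\nabla\varphi\,dx-(a-1)\int U(w+\varepsilon)^{a-2}\,\nabla w\cdot\nabla\varphi\,dx .
$$
The last integral is nonnegative by (2), so that term can be dropped. Letting $\varepsilon\to0$ and using (7), we obtain (6). ∎

**Corollary 1.** (a) *For $a\ge1$ and every invariant, compactly supported Lipschitz function $U\ge0$,*
$$
m(\theta\omega_m)^{1/m}\,\|Uw^a\|_{L_{m'}(\nu)}\le\int w^a|\nabla U|\,d\nu. \tag{8}
$$

(b) *Let $m=2$, $1<\kappa\le2$, $b=\kappa'$ and $\tau>0$. Then every invariant $u\in H^1(\mathbb R^d)$ satisfies*
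$$
\|\nabla u\|_2^2+\tau\|u\|_2^2\ \ge\ \Big(\frac{4\pi\theta}{b^2}\,\tau^{\kappa-1}\Big)^{1/\kappa}\|uw^{1/2}\|^2_{L_{2b}(\nu)} . \tag{9}
$$

**Proof.** (a) By homogeneity we may assume that the norm on the left is $1$. Take $\Gamma=(\theta\omega_m)^{-1}\mathbf 1_{B_1}$ in Proposition 1. Then $|\nabla\varphi|\le1$ almost everywhere on $\{U>0\}$, while $\nabla U=0$ almost everywhere on $\{U=0\}$.

(b) Radial cut-offs and mollifiers preserve invariance, so by Fatou's lemma it suffices to consider $u\in C_0^\infty$. Put $\phi=|u|w^{1/2}$ and $Y=\int\phi^{2b}d\nu$. Note that $\int\phi^2d\nu=\|u\|_2^2$.

Apply (8) with $U=|u|^b$ and $a=b/2\ge1$. The Cauchy–Schwarz and Hölder inequalities give
$$
4\pi\theta\,Y\le b^2\|\nabla u\|_2^2\int\phi^{2b-2}d\nu\le b^2\|\nabla u\|_2^2\,\|u\|_2^{2/(b-1)}\,Y^{(b-2)/(b-1)} .
$$
Hence
$$
Y^{1/b}\le\Big(\frac{b^2}{4\pi\theta}\Big)^{1/\kappa}\|\nabla u\|_2^{2/\kappa}\|u\|_2^{2/b}.
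$$
Since $1/\kappa+1/b=1$, Young's inequality yields (9). ∎

We can now prove the main result of this section.

**Theorem 1.** *Let $G\subset O(d)$ be closed and let $1\le p<m$. Then every invariant $u\in W^1_p(\mathbb R^d)$ satisfies*
$$
K_{m,p}\,\theta^{1/m}\,\|u\,w^{1/p}\|_{L_{p^*}(\nu)}\ \le\ \|\nabla u\|_{L_p(\mathbb R^d)} . \tag{10}
$$

**Proof.** As above we may assume $u\in C_0^\infty$. For $p=1$ the claim is (8) with $U=|u|$ and $a=1$, since $K_{m,1}=m\omega_m^{1/m}$. Let $p>1$.

*Step 1.* Put $\phi=|u|w^{1/p}$ and normalize it by $\|\phi\|_{L_{p^*}(\nu)}=1$. Let
$$
b=\frac{p(m-1)}{m-p},\qquad U=|u|^b,\qquad a=\frac bp>1 .
$$
Then $F=\phi^{p^*}$ and $(b-1)p'=p^*$.

Let $f$ be a bounded, compactly supported, radial probability density on $\mathbb R^m$, and put $\Gamma(x)=\theta^{-1}f(|x|)$. By (1), (6) and Hölder's inequality,
$$
\begin{aligned}
m\,\theta^{1/m}\int_{\mathbb R^m}f^{1-1/m}dz
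&\le b\int\phi^{b-1}\,|\nabla u|\,w^{1/p}\,|\nabla\varphi|\,d\nu\\
&\le b\,\|\nabla u\|_p\Big(\int|\nabla\varphi|^{p'}F\,d\nu\Big)^{1/p'}\\
&=b\,\|\nabla u\|_p\Big(\int_{\mathbb R^m}|z|^{p'}f\,dz\Big)^{1/p'} .
\end{aligned} \tag{11}
$$

*Step 2.* Let $h(z)=c\,(1+|z|^{p'})^{-(m-p)/p}$, with $c$ chosen so that $\|h\|_{p^*}=1$. By the theorem of Aubin and Talenti [1, 27], $\|\nabla h\|_p=K_{m,p}$.

For $f=h^{p^*}$ both integrals over $\mathbb R^m$ in (11) are finite. By truncation and renormalization, (11) holds for this $f$ as well. Moreover, $|\nabla h|^p$ is proportional to $|z|^{p'}f$. So Hölder's inequality is an equality in the last step of
$$
m\int f^{1-1/m}dz=-\int z\cdot\nabla(h^b)\,dz=b\int h^{b-1}|\nabla h|\,|z|\,dz=b\,K_{m,p}\Big(\int|z|^{p'}f\,dz\Big)^{1/p'} .
$$
Inserting this into (11) proves (10). ∎

**Remark 1.** 1) If $G$ is finite, then $m=d$, $w=|G|$ and $\theta=1/|G|$. In this case (10) is the sharp Sobolev inequality, whose extremals are radial. So the constant in (10) cannot be increased.

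2) Let $p=2$ and $m\ge3$. Let $S(G)$ be the best constant in $\|\nabla u\|_2^2\ge S\|uw^{1/2}\|^2_{L_{2^*}(\nu)}$ for invariant $u$. Then for every group
$$
S_m\theta^{2/m}\ \le\ S(G)\ \le\ \alpha^{2(m-1)/m}\,S_m\theta^{2/m},\qquad\alpha=\frac{d-2}{m-2}. \tag{12}
$$

To see the upper bound, write $d\nu=r^{m-1}dr\,d\sigma$ in polar coordinates. The measure $\sigma$ has mass $\Sigma=\theta|S^{m-1}|$, and $\int w\,d\sigma=|S^{d-1}|$. By Hölder's inequality,
$$
\int w^{m/(m-2)}d\sigma\ge|S^{d-1}|^{m/(m-2)}\,\Sigma^{-2/(m-2)}.
$$
For $u(x)=h(|x|^\alpha)$, the substitution $s=r^\alpha$ then bounds the Sobolev quotient by
$$
\alpha^{2(m-1)/m}\,\Sigma^{2/m}\ \frac{\int_0^\infty h'^2s^{m-1}ds}{\big(\int_0^\infty|h|^{2^*}s^{m-1}ds\big)^{2/2^*}} .
$$
The infimum of this expression over $h$ is the right side of (12).

3) The factor $\theta$ is needed for connected groups too. Let the circle act on $\mathbb C^2$ with weights $1$ and $n$. Then $m=3$ and $w=2\pi(|z_1|^2+n^2|z_2|^2)^{1/2}$, which gives $\theta=1/(2n+2)$. By (12), $S(G)\to0$ as $n\to\infty$.

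## 4 Bound states with a prescribed symmetry

Let $\rho$ be an irreducible unitary representation of $G$ on a space $E$, and put $n_\rho=\dim E^{G_x}$ for $x\in\Omega$. A map $f:\mathbb R^d\to E$ is *equivariant* if $f(gx)=\rho(g)f(x)$. We assume $n_\rho\ge1$, since otherwise every equivariant map vanishes almost everywhere.

Let $V\ge0$ be measurable and invariant, and let $\tau\ge0$. We define $N_\rho(\tau,V)$ as the supremum of the dimensions of the spaces of equivariant maps $f\in C_0^\infty(\mathbb R^d,E)$ on which
$$
t_\tau[f]:=\int\big(|\nabla f|^2+\tau|f|^2\big)dx<\int V|f|^2dx\qquad\text{for all }f\ne0. \tag{13}
$$
We write $N_\rho(V)=N_\rho(0,V)$.

For $u\in H^1(\mathbb R^d)$, the invariant function $(\int_G|u\circ g|^2dg)^{1/2}$ has the same $L_2$-norm as $u$ and no larger Dirichlet integral. So (9) and (10) show that $V$ is form bounded with relative bound zero whenever the right side of (17) or (18) below is finite. In that case $-\Delta-V$ is self-adjoint in the form sense, and $N_\rho(\tau,V)$ is the multiplicity of $\rho$ in its spectral subspace for $(-\infty,-\tau)$.

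### 4.1 The Li–Yau method in a symmetry class

Step 2 of the next proof follows [14], with our weights. Step 3 is the usual domination of heat kernels.

**Lemma 3.** *Let $\kappa>1$, $q=2\kappa'$, $\tau\ge0$ and $S>0$. Suppose that $t_\tau[u]\ge S\|uw^{1/2}\|^2_{L_q(\nu)}$ for all invariant $u\in H^1(\mathbb R^d)$. Then*
$$
N_\rho(\tau,V)\le n_\rho\,e^{\kappa-1}S^{-\kappa}\int V^\kappa d\nu. \tag{14}
$$

**Proof.** *Step 1.* (Reduction.) Let $\mathcal F$ be a finite-dimensional space on which (13) holds. Its elements are supported in an open ball $B$ centred at the origin. The unit sphere of $\mathcal F$ is compact, so (13) persists with $\min(V,n)$ in place of $V$ for some $n$.

Next we mollify with a radial kernel and add a small constant. Since $\nu(B)<\infty$, dominated convergence shows that it suffices to prove
$$
\dim\mathcal F\le n_\rho e^{\kappa-1}S^{-\kappa}I,\qquad I=\int_BV^\kappa d\nu,
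$$
for invariant $V$ that is smooth and positive on $\overline B$.

Put $d\lambda=V\,dx$. Let $\Upsilon=V^{-1}(-\Delta+\tau)$ act in $L_2(B,\lambda)$ with Dirichlet conditions. Its spectrum is discrete and positive. Its heat kernel $p_s$ is smooth and nonnegative, and $p_s(gx,gy)=p_s(x,y)$.

*Step 2.* (Invariant functions.) Let $\psi_j$ be a real orthonormal basis of invariant eigenfunctions, with eigenvalues $\mu_j$. Put
$$
P_s(x,y)=\sum_je^{-s\mu_j}\psi_j(x)\psi_j(y)=\int_Gp_s(gx,y)\,dg\ge0,
$$
$$
Q_s(x,y)=\sum_j\frac{e^{-s\mu_j}}{2\mu_j}\psi_j(x)\psi_j(y),\qquad H(s)=\sum_j\frac{e^{-2s\mu_j}}{2\mu_j}.
$$
Then
$$
H=\iint Q_sP_s\,d\lambda\,d\lambda,\qquad -H'=\iint P_s^2\,d\lambda\,d\lambda,\qquad \int t_\tau[Q_s(x,\cdot)]\,d\lambda(x)=\frac H2 .
$$

Let $d\mu=w^{q/2-1}dx$, so that the hypothesis reads $t_\tau[u]\ge S\|u\|^2_{L_q(\mu)}$. Let $R=Vw^{1-q/2}$, so that $d\lambda=R\,d\mu$. The invariant function $\chi=R^{1/(q-2)}$ satisfies $\int\chi^2d\lambda=\int_BR^\kappa d\mu=I$.

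For fixed $x$, apply Hölder's inequality in $y$ with respect to $\mu$, with exponents $q$, $\kappa$ and $q$:
$$
\int Q_sP_s\,d\lambda\le\|Q_s(x,\cdot)\|_{L_q(\mu)}\,\big((e^{-s\Upsilon}\chi)(x)\big)^{1/\kappa}\Big(\int P_s^2\,d\lambda\Big)^{1/q}.
$$
Now integrate with respect to $d\lambda(x)$ and apply Hölder's inequality with exponents $2$, $2\kappa$ and $q$. We use the hypothesis for the first factor and the $L_2$-contractivity of $e^{-s\Upsilon}$ for the second. This gives
$$
H\le\Big(\frac H{2S}\Big)^{1/2}I^{1/(2\kappa)}(-H')^{1/q}.
$$
Equivalently,
$$
\big(H^{-1/(\kappa-1)}\big)'\ge\frac{\big((2S)^\kappa/I\big)^{1/(\kappa-1)}}{\kappa-1}.
$$
Integration yields
$$
H(s)\le\Big(\frac{\kappa-1}{s}\Big)^{\kappa-1}(2S)^{-\kappa}I. \tag{15}
$$

*Step 3.* (Equivariant maps.) Let $\mu_j^\rho$ be the eigenvalues of $\Upsilon$ on equivariant maps. The orthogonal projection onto these maps is $f\mapsto\int_G\rho(g)^{-1}f(g\,\cdot)\,dg$. Hence
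$$
\sum_je^{-s\mu_j^\rho}=\int_B\int_G\operatorname{tr}\big(\rho(g)^{-1}\big)\,p_s(gx,x)\,dg\,d\lambda(x).
$$

For $x\in\Omega$, replace $g$ by $gg'$ and average over $g'\in G_x$. The kernel does not change. The trace becomes $\operatorname{tr}(\Pi_x\rho(g)^{-1})$, where $\Pi_x$ is the orthogonal projection onto $E^{G_x}$, and its modulus is at most $n_\rho$. Since $p_s\ge0$, we get
$$
\sum_je^{-s\mu_j^\rho}\le n_\rho\sum_je^{-s\mu_j}.
$$
Integrating in $s$, we obtain
$$
\sum_j\frac{e^{-2s\mu_j^\rho}}{2\mu_j^\rho}\le n_\rho H(s). \tag{16}
$$

By the min-max principle, at least $\dim\mathcal F$ of the numbers $\mu_j^\rho$ are smaller than $1$. So (16) gives $\dim\mathcal F\le2e^{2s}n_\rho H(s)$. Choosing $2s=\kappa-1$ in (15) completes the proof. ∎

### 4.2 The negative spectrum

We write $\mathcal E_j^\rho(V)$ for the negative eigenvalues of $-\Delta-V$ on equivariant maps, repeated according to multiplicity.

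**Theorem 2.** *Let $G\subset O(d)$ be closed, and let $V\ge0$ be measurable and invariant.*

(a) *If $m\ge3$, then*
$$
N_\rho(V)\ \le\ \frac{e^{m/2-1}}{\theta\,S_m^{m/2}}\;n_\rho\int V^{m/2}d\nu . \tag{17}
$$

(b) *If $m\ge2$ and $\gamma>0$, then*
$$
\sum_j|\mathcal E_j^\rho(V)|^\gamma\ \le\ \frac{C_{m,\gamma}}{\theta}\;n_\rho\int V^{\gamma+m/2}d\nu , \tag{18}
$$
*where $C_{m,\gamma}$ depends only on $m$ and $\gamma$.*

**Proof.** (a) Combine Theorem 1 for $p=2$ with Lemma 3 for $\kappa=m/2$, $\tau=0$ and $S=S_m\theta^{2/m}$.

(b) We argue as in [23]. The left side of (18) equals $\gamma\int_0^\infty\tau^{\gamma-1}N_\rho(\tau,V)\,d\tau$.

If $m\ge3$, insert $N_\rho(\tau,V)\le N_\rho((V-\tau)_+)$ and use (17).

If $m=2$, choose $\kappa\in(1,2]$ with $\kappa-1<\gamma$. By (9) and Lemma 3,
$$
N_\rho(\tau,V)\le N_\rho\big(\tau/2,(V-\tau/2)_+\big)\le C_\kappa\,\theta^{-1}n_\rho\,\tau^{1-\kappa}\int(V-\tau/2)_+^\kappa\,d\nu .
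$$

In both cases the integration in $\tau$ produces a finite constant times $V^{\gamma+m/2}$. ∎

The bound (17) has the right order for each individual potential.

**Theorem 3.** *Let $m\ge3$, and let $V\ge0$ be measurable and invariant. Then*
$$
\lim_{\beta\to\infty}\beta^{-m/2}N_\rho(\beta V)=\frac{\omega_m}{(2\pi)^m}\;n_\rho\int V^{m/2}d\nu\ \in[0,\infty]. \tag{19}
$$
*In particular, $N_\rho(\beta V)=O(\beta^{m/2})$ if and only if $V\in L_{m/2}(\nu)$.*

**Proof.** *Step 1.* Suppose first that $V$ is continuous with compact support in $\Omega$. Equivariant maps on $\Omega$ are the sections of the Hermitian bundle
$$
\{(x,v):x\in\Omega,\ v\in E^{G_x}\}/G\ \longrightarrow\ X,
$$
which has rank $n_\rho$. Derivatives normal to the orbits define a metric connection on it. Derivatives along the orbits are given by $\partial_{\xi x}f=d\rho(\xi)f$, so they contribute a smooth term of order zero.

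Choose a compact smooth domain $D\subset X$ whose interior contains $\pi(\operatorname{supp}V)$. Over $D$, the form $t_0[f]-\beta\int V|f|^2dx$ is of the type described in Appendix B.

Sections compactly supported in the interior of $D$ are admissible in (13). So $N_\rho(\beta V)$ is at least the Dirichlet counting function of $D$. Outside $\pi^{-1}(D)$ the integrand of the form is nonnegative. So $N_\rho(\beta V)$ is at most the Neumann counting function of $D$. Both counting functions have the asymptotics (19).

*Step 2.* Let $V\in L_{m/2}(\nu)$. Choose $V_1\ge0$ as in Step 1 such that $W=|V-V_1|$ is small in $L_{m/2}(\nu)$. The negative index of a sum of two forms is at most the sum of their indices. Hence for $0<\varepsilon<1$,
$$
N_\rho(\beta V)\le N_\rho\Big(\frac{\beta V_1}{1-\varepsilon}\Big)+N_\rho\Big(\frac{\beta W}{\varepsilon}\Big),
$$
$$
N_\rho\big((1-\varepsilon)\beta V_1\big)\le N_\rho(\beta V)+N_\rho\Big(\frac{\beta W}{\varepsilon}\Big).
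$$
By (17), the last term in each line is at most $C(\beta/\varepsilon)^{m/2}\int W^{m/2}d\nu$. Divide by $\beta^{m/2}$. Then let $\beta\to\infty$, next $V_1\to V$, and finally $\varepsilon\to0$. This gives (19).

*Step 3.* If $V\notin L_{m/2}(\nu)$, apply Step 2 to $\min(V,n)\mathbf 1_{B_n}\le V$ and let $n\to\infty$. ∎

**Remark 2.** 1) Let $L(G)$ be the best constant in $N_\rho(V)\le L\int V^{m/2}d\nu$ for the trivial representation. If $L(G)\int V^{m/2}d\nu<1$, there is no invariant bound state. By duality this implies $S(G)\ge L(G)^{-2/m}$. Together with (12) and (17) we obtain
$$
\Big(\frac{m-2}{d-2}\Big)^{m-1}\le\theta\,S_m^{m/2}L(G)\le e^{m/2-1}.
$$
So for fixed $d$ the best constant is comparable to $1/\theta$, uniformly over all groups.

2) Let $O(n)$ act diagonally on $(\mathbb R^n)^N$, where $n\ge N\ge2$. The orbit space is the cone of nonnegative $N\times N$ Gram matrices, and $m=N(N+1)/2$. Write configurations as $n\times N$ matrices. Then
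$$
\min_g|x-gy|^2=|x|^2+|y|^2-2\operatorname{tr}\big((x^Tx)^{1/2}\,y^Ty\,(x^Tx)^{1/2}\big)^{1/2}.
$$
Hence the metric of the orbit space, its volume and $\theta$ do not depend on $n$. For a given function $V$ of the Gram matrix, (17) bounds the number of invariant bound states of $N$ particles uniformly in the space dimension $n$.

3) Let $G=SO(d_1)\times\dots\times SO(d_m)$ with $2\le d_1\le\dots\le d_m$ and $m\ge3$. By [12, Lemma 1], $\nu$ becomes Lebesgue measure in the radii $r\in(0,\infty)^m$. So $\theta=2^{-m}$, and (17) bounds the number of block-radial bound states by $C_m\int V^{m/2}dr$, whatever the dimensions of the blocks.

For $c-\Delta-\beta V$ with $0<c<1$ and $V\in L_s(\mathbb R^d)$, $s>d/2$, the upper bound in [12, Theorem 3] is of order $\beta^{s/d_1}$ up to logarithms, and the lower bound is of order $\beta^{m/2}$. By (17) the lower exponent is the true one whenever $\int V^{m/2}dr<\infty$.

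4) Let $O(N)$, $N\ge3$, act by conjugation on real symmetric matrices. The orbit space is the chamber $\{z_1\le\dots\le z_N\}$, the weight is a multiple of $\prod_{i<j}(z_j-z_i)$, and $\theta=1/N!$. With $\phi=uw^{1/2}$, Theorem 1 becomes
$$
\int|\nabla\phi|^2dz-\frac12\sum_{i<j}\int\frac{|\phi|^2}{(z_i-z_j)^2}\,dz\ \ge\ \frac{S_N}{(N!)^{2/N}}\,\|\phi\|^2_{2N/(N-2)}
$$
for smooth $\phi$ compactly supported in the open chamber. This is the many-particle Hardy inequality of [18] with a Sobolev remainder. Thus Theorem 1 includes reduced operators with critical singularities.

### 4.3 Closed manifolds

Let a compact Lie group $G$ act isometrically on a closed connected Riemannian manifold $M$. We define $m$, $w$, $\nu$, $n_\rho$ and $N_\rho$ as before.

**Corollary 2.** *Let $m\ge3$. There is a constant $C=C(M,G)$ such that*
$$
N_\rho(V)\le C\,n_\rho\int_M(1+V)^{m/2}d\nu
$$
*for all $\rho$ and all measurable invariant $V\ge0$. Moreover, (19) holds on $M$.*

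**Proof.** By the slice theorem, $M$ is covered by finitely many tubes $G\times_KD$. Here $K$ is an isotropy group and $D$ is a ball in its slice representation. The principal orbits of $K$ in $D$ have codimension $m$.

On such a tube consider the following invariant metric. It is Euclidean on the fibres and makes the projection to $G/K$ a Riemannian submersion. Its horizontal spaces are those defined by $\mathfrak k^\perp\subset\mathfrak g$, and they are tangent to the orbits. For this metric:

- invariant functions correspond to $K$-invariant functions on $D$, with gradients of the same length;
- integrals and orbit volumes are $\operatorname{vol}(G/K)$ times those on $D$.

On slightly smaller tubes this metric is comparable to the given one. So Lemma 1 gives $\nu(M)<\infty$. Theorem 1 and an invariant partition of unity give
$$
t_1[u]\ge S\,\|uw^{1/2}\|^2_{L_{2^*}(\nu)}
$$
for invariant $u$, with some $S>0$.

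The proof of Lemma 3 applies with $B$ replaced by $M$ and $\tau=1$, if the potential is smoothed by the heat semigroup. Since $N_\rho(V)=N_\rho(1,V+1)$, the first claim follows. It implies
$$
\limsup_{\beta\to\infty}\beta^{-m/2}N_\rho(\beta W)\le Cn_\rho\int W^{m/2}d\nu,
$$
which is all that the proof of Theorem 3 requires of (17). ∎

## Appendix A. Convex functions and mass transport

We collect the facts used in Sections 2 and 3. Proofs can be found in [24], [28, Chapters 2 and 4] and [16, Chapter 6]. Let $\varphi:\mathbb R^d\to\mathbb R$ be convex.

**(A1)** (Alexandrov.) For almost every $x$, $\varphi$ is differentiable at $x$ and there is a symmetric matrix $D^2\varphi(x)\ge0$ such that
$$
\sup_{v\in\partial\varphi(x+h)}|v-\nabla\varphi(x)-D^2\varphi(x)h|=o(|h|).
$$

**(A2)** The distributional Laplacian of $\varphi$ is a nonnegative measure whose absolutely continuous part has density $\operatorname{tr}D^2\varphi$. Hence
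$$
\int\psi\,\Delta\varphi\,dx\le-\int\nabla\psi\cdot\nabla\varphi\,dx
$$
for every compactly supported Lipschitz function $\psi\ge0$.

**(A3)** (Brenier.) Let $f_0$ and $f_1$ be compactly supported probability densities on $\mathbb R^d$. There is a convex Lipschitz function $\varphi$ on $\mathbb R^d$ whose gradient pushes $f_0\,dx$ forward to $f_1\,dx$. The gradient of any convex function with this property is uniquely determined almost everywhere on $\{f_0>0\}$.

**(A4)** (McCann.) In the situation of (A3), $f_0=f_1(\nabla\varphi)\det D^2\varphi$ almost everywhere on $\{f_0>0\}$.

## Appendix B. Weyl's law for smooth coefficients

Let $D$ be a compact $m$-dimensional Riemannian manifold with smooth boundary. Consider a Hermitian bundle of rank $n$ over $D$ with a metric connection. Let $Z$ be a smooth Hermitian endomorphism of the bundle, $w>0$ a smooth function and $V\ge0$ a continuous function. The form
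$$
\int_D\big(|\nabla f|^2+\langle Zf,f\rangle-\beta V|f|^2\big)\,w\,d\mathrm{vol},
$$
taken either on $H^1_0$ or on $H^1$, has
$$
n\,\frac{\omega_m}{(2\pi)^m}\,\beta^{m/2}\int_DV^{m/2}\,d\mathrm{vol}+o(\beta^{m/2})
$$
negative eigenvalues as $\beta\to\infty$. This is the classical Weyl law, obtained by Dirichlet–Neumann bracketing and freezing of coefficients; cf. [30].
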